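\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Invariant nonpositively curved metrics on 3-manifolds\\ by perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tshishiku--Zou that a finite group of diffeomorphisms of a closed nonpositively curved 3-manifold has an invariant metric of nonpositive curvature. The proof also removes their orientation hypotheses.
\end{abstract}

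\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the symmetry of nonpositively curved metrics in dimension 3. The starting point is a realization problem from \cite{SY}.

\begin{qu}[Schoen--Yau]\label{q:main}
If a closed manifold $M$ admits nonpositive curvature, does each finite subgroup of $\Out(\pi_1M)$ come from a finite group of isometries of some nonpositively curved metric on $M$?
\end{qu}

The answer is yes for surfaces \cite{Ke} and no in high dimensions \cite{FJ}. For orientable 3-manifolds, realization by a finite group of diffeomorphisms is known from work of Zimmermann and Zieschang--Zimmermann (see \cite{Zi,ZZ} and the account in \cite[\S1]{TZ}). What remains is to find an invariant metric.

\begin{thm}[Invariant metrics]\label{thm:main}
Suppose that a closed $3$-manifold $M$ admits a nonpositively curved metric. Then every finite group $G$ of diffeomorphisms of $M$ preserves such a metric.
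\end{thm}

Tshishiku--Zou \cite[Thm.\ 1.2]{TZ} proved this when $M$ is orientable and $G$ preserves orientation. Our purpose is to give a simpler proof. Since it needs neither hypothesis, it also extends \cite[Cor.\ 1.3]{TZ} to the whole outer automorphism group.

\begin{cor}[Realization by isometries]
Question \ref{q:main} has a positive answer for closed orientable $3$-manifolds.
\end{cor}

\subsection{Earlier work on Theorem \ref{thm:main}}\label{sec:previous}

Suppose that $M$ is orientable and geometric in the sense of Thurston. Nonpositive curvature forces the geometry to be $\mathbb E^3$, $\mathbb H^2\times\R$ or $\mathbb H^3$; see \cite{Eb} and \cite[\S1]{Le}. Any smooth finite group action then preserves a metric modeled on that geometry, by Meeks--Scott \cite[Thm.\ 2.1]{MS} and Dinkelbach--Leeb \cite[Thm.\ H]{DL}. As in \cite{TZ}, we take this case as known.

For non-geometric $M$, Leeb \cite{Le} determined which flat metrics on the boundary of a JSJ piece extend over the piece with nonpositive curvature. Kapovich--Leeb \cite{KL96} showed that the existence of a nonpositively curved metric descends along finite covers of Haken manifolds, which is the case of free actions. Zou \cite{Zo} treated free actions on graph manifolds by averaging flat metrics on the JSJ tori, using that Leeb's conditions are linear. Tshishiku--Zou carry Leeb's extension theory over to the orbifold $M/G$ and prove that extendability descends along covers. They then use averaging for graph manifolds, and an induction over the Seifert pieces when there is a hyperbolic piece.

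\subsection{About the proof}

We work on the manifold and never form the quotient. After passing to a finite cover, the invariant metric is given by the formula
\begin{equation}\label{eq:main}
\mu=\eta+\eps\sum_{g\in G}g^*\sigma,\qquad \eps>0\text{ small}.
\end{equation}

\paragraph{The degenerate metric $\eta$.}
This tensor is $G$-invariant. It is the hyperbolic metric on each hyperbolic piece, and the pullback of a hyperbolic metric on the base on each Seifert piece. Between the pieces it shrinks each JSJ torus to a point. It exists whether or not $M$ is nonpositively curved.

\paragraph{The perturbation $\sigma$.}
This tensor gives length to the directions that $\eta$ collapses. We ask that it have constant coefficients between the pieces, and that it satisfy two linear differential equations on each Seifert piece. Such tensors form a $G$-invariant convex cone, which is nonempty if $M$ is nonpositively curved (Proposition \ref{prop:exist}). Any of them perturbs $\eta$ to a nonpositively curved metric, mainly because negative curvature is an open condition (Proposition \ref{prop:perturb}).

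\medskip
Since both terms of \eqref{eq:main} are defined on all of $M$, we do not have to realize prescribed boundary metrics by geometric structures on the pieces. This removes the Teichm\"uller theory, the interpolation of cusp shapes, and the construction of representations in \cite{TZ}. We also need no orbifolds, no descent of extendability, no induction, and no separate argument for graph manifolds. The flat torus theorem replaces the Leeb--Scott splitting theorem. The topological input is the equivariant JSJ decomposition (Theorem \ref{thm:jsj}), which plays the role that the JSJ decomposition and geometrization of $M/G$ play in \cite{TZ}.

Several ideas are borrowed. Averaging a linear condition comes from \cite{Zo,TZ}. The translation homomorphism in Proposition \ref{prop:exist} is from \cite[\S2.3]{Le}; it is treated as a cohomology class in \cite{BS} and \cite[Prop.\ 4.2]{TZ}. Flattening cusps by convex warping functions goes back to Heintze and Gromov \cite{Gr} and is used in \cite{Le}. As $\eps\to0$, the metrics \eqref{eq:main} collapse circles and tori in the manner of Cheeger--Gromov \cite{CG}.

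\paragraph{Conventions.}
Manifolds, actions and tensors are smooth, and curvature is sectional curvature. We take $M$ connected; otherwise one treats one component in each $G$-orbit, with its stabilizer. Quadratic forms are identified with symmetric bilinear forms.

\section{Metrics on thickened tori}

This section contains two lemmas about the product of a torus and an interval. On $(\R^2/\Z^2)\times[-3,3]$, with coordinates $(x,t)$, we regard a quadratic form on $\R^2$ as a tensor in $dx_1,dx_2$ with constant coefficients, and call it a \emph{constant form}.

\subsection{Equivariant affine coordinates}

The two pieces meeting at a JSJ torus induce unrelated flat metrics on it. We reconcile them using the classical Abel--Jacobi map, with a parameter.

\begin{lem}[Affine coordinates]\label{lem:affine}
Let $T$ be a torus, and let a finite group $H$ act on $N=T\times[-3,3]$ by maps $(p,t)\mapsto(hp,\pm t)$. Let $\nu_\pm$ be flat metrics on $T\times\{\pm3\}$ that together form an $H$-invariant metric on $\partial N$. Then there is a diffeomorphism $(x,t):N\to(\R^2/\Z^2)\times[-3,3]$, with $t$ unchanged, such that
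\begin{enumerate}[(i)]
\item each element of $H$ has the form $(x,t)\mapsto(Ax+b,\pm t)$ with $A,b$ constant;
\item where $\pm t\ge1$, the map $x$ is independent of $t$, and $dx_1,dx_2$ are $\nu_\pm$-parallel.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth function $\lambda$ that is $0$ for $t\le-1$, positive for $t>-1$, and $1$ for $t\ge1$. Give the level $T\times\{t\}$ the metric $\nu_t=\lambda(t)\nu_++\lambda(-t)\nu_-$, which need not be flat. Then $H$ permutes the levels isometrically. Let $W$ be the space of closed 1-forms $\omega$ on $N$ such that, on every level, the restriction of $\omega$ is harmonic and the function $\omega(\partial_t)$ has mean zero. This space is $H$-invariant.

Every class in $H^1(N;\R)$ has exactly one representative in $W$. To see this, write its representatives as $\omega_0+d\phi$, with $\omega_0$ pulled back from $T$. The first condition is a Poisson equation for $\phi(\cdot,t)$. By Hodge theory it has a solution depending smoothly on $t$, unique up to adding a function of $t$. The second condition prescribes the derivative of that function.

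Take the basis $\omega_1,\omega_2$ of $W$ corresponding to a basis of $H^1(N;\Z)$, and integrate it to get $x:N\to\R^2/\Z^2$ with $dx_i=\omega_i$. A nonzero harmonic 1-form on a torus has no zeros, since it is the real part of a holomorphic 1-form on an elliptic curve. So $\omega_1,\omega_2$ are pointwise independent on each level, and $x$ restricts there to a covering map. This covering is an isomorphism on $H_1$, hence a diffeomorphism. Therefore $(x,t)$ is a diffeomorphism.

Statement (i) holds because $H$ preserves $W$. Where $\pm t\ge1$, we have $\omega_i=\omega_i^\pm+k\,dt$, where $\omega_i^\pm$ is the $\nu_\pm$-parallel form on $T$ in the class of $\omega_i$. The function $k$ is constant on levels because $\omega_i$ is closed, and so $k=0$ by the condition on means. This gives (ii).
\end{proof}

\subsection{Curvature}

\begin{lem}[Convex warping]\label{lem:warp}
Let $q$ and $a$ be constant forms, with $q$ positive definite and $a$ positive semidefinite. If $u\ge0$ is a smooth convex function, then $dt^2+q+u(t)^2a$ is nonpositively curved.
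\end{lem}

\begin{proof}
Diagonalize $a$ with respect to $q$, with eigenvalues $a_1,a_2\ge0$. Locally the metric becomes $dt^2+w_1^2\,dy_1^2+w_2^2\,dy_2^2$, where $w_i=(1+a_iu^2)^{1/2}$. The curvature operator of this doubly warped product is diagonal in the coordinate planes, with eigenvalues $-w_1''/w_1$, $-w_2''/w_2$ and $-w_1'w_2'/(w_1w_2)$. These are nonpositive, since
\[
w_i''=\frac{a_iuu''}{w_i}+\frac{a_i(u')^2}{w_i^3}\ge0,
\qquad
w_1'w_2'=\frac{a_1a_2(uu')^2}{w_1w_2}\ge0.\qedhere
\]
\end{proof}

\section{An invariant degenerate metric}\label{sec:eta}

Say that a closed, orientable, irreducible 3-manifold is \emph{untwisted} if it has at least one JSJ torus and each JSJ piece is either hyperbolic or a product $F\times S^1$, with $F$ an orientable surface and $\chi(F)<0$. This property passes to finite covers. In Sections \ref{sec:eta} and \ref{sec:adapted}, $M$ is untwisted and $G$ is a finite group of diffeomorphisms of $M$. We use the following standard results, all of which allow $G$ to reverse orientation.

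\begin{thm}[Equivariant JSJ decomposition]\label{thm:jsj}
The union $Z$ of the JSJ tori can be chosen $G$-invariant \textup{\cite[Thm.\ 8.6]{MS}}. Let $P$ be a piece of $M$ cut along $Z$, with stabilizer $G_P$.
\begin{enumerate}[(a)]
\item If $P$ is hyperbolic, it is $G_P$-equivariantly diffeomorphic to the result of truncating the cusps of a complete finite-volume hyperbolic manifold on which $G_P$ acts isometrically \textup{\cite[\S5, cusped version of Thm.\ H]{DL}}.
\item If $P\cong F\times S^1$, the circle bundle $\pi:P\to F$ can be chosen so that $G_P$ permutes its fibers \textup{\cite[Thm.\ 2.2]{MS}}.
\end{enumerate}
\end{thm}

The result quoted in (b) assumes that the action preserves the fibration up to homotopy. This holds here because the fiber generates the center of $\pi_1P$.

\begin{prop}[Degenerate metric]\label{prop:eta}
There are disjoint neighborhoods $(\R^2/\Z^2)\times[-3,3]$ of the JSJ tori, called \emph{necks}, and a $G$-invariant symmetric $2$-tensor $\eta$ on $M$ with the properties below. Here the pieces are identified with the components left after deleting the regions $|t|<2$, so that the regions $2\le|t|\le3$ are their boundary collars.
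\begin{enumerate}[(1)]
\item $G$ permutes the necks by maps of the form $(x,t)\mapsto(Ax+b,\pm t)$.
\item On a hyperbolic piece, $\eta$ is a metric of curvature $-1$.
\item A Seifert piece is a principal $\R/\Z$-bundle $\pi:P\to F$, and $\eta=\pi^*\eta_F$ for a metric $\eta_F$ of curvature $-1$. The vector fields $V$ generating these circle actions are permuted by $G$ up to sign. On each collar, $V$ is a constant combination of $\partial_{x_1},\partial_{x_2}$.
\item On the half $\pm t\ge0$ of a neck, $\eta=dt^2+u(\pm t)^2a_\pm$, where $u\ge0$ is smooth and convex and $a_\pm$ is a positive semidefinite constant form.
\end{enumerate}
\end{prop}

\begin{proof}
We make all choices on one piece or torus in each $G$-orbit, invariantly under its stabilizer, and transport them by $G$.

\paragraph{The pieces.}
We first give each piece $P$ an invariant tensor $\eta$, an invariant flat metric $\nu$ on $\partial P$, and an equivariant collar $\partial P\times[0,1]$ on which
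\begin{equation}\label{eq:collar}
\eta=ds^2+e^{2s}a,\qquad\text{with $a$ positive semidefinite and $\nu$-parallel.}
\end{equation}
If $P$ is hyperbolic, use Theorem \ref{thm:jsj}(a). Let $s$ be the distance from $\partial P$, and let $a=\nu$ be the induced metric on $\partial P$. Truncating farther out makes room for a collar of width $1$.

If $P$ is Seifert, use Theorem \ref{thm:jsj}(b). Orient the fibers and choose an invariant metric on $P$. Let $V$ be the vector field that traverses each fiber at constant speed in time $1$. It generates a free action of $\R/\Z$, and $g_*V=\pm V$ for $g\in G_P$. Averaging a connection form with these signs gives a connection form $\alpha$ with $g^*\alpha=\pm\alpha$.

The surface $F$ has a $G_P$-invariant metric $\eta_F$ making it a finite-area hyperbolic surface with truncated cusps. (Attach half-infinite cylinders to $F$, uniformize an invariant metric with cylindrical ends, and truncate far out. This only adds annuli to $F$, and finite group actions on annuli are products.) Put $\eta=\pi^*\eta_F$. The horizontal lifts of the geodesics normal to $\partial F$ define an equivariant collar. On it $V$ is independent of $s$ and $\eta=ds^2+e^{2s}dy^2$, where $y$ is arc length on $\partial F$. The restriction of $\alpha$ to $\partial P$ is closed, because $d\alpha$ is pulled back from $F$. So $\nu=dy^2+\alpha^2$ is an invariant flat metric on $\partial P$, and both $a=dy^2$ and $V$ are $\nu$-parallel.

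\paragraph{The necks.}
Reassemble the pieces, inserting $T\times[-2,2]$ at each torus $T$ of $Z$. Let $G$ act on the inserted parts by $(p,t)\mapsto(gp,\pm t)$, according to its action on the sides of $Z$. By uniqueness of equivariant collars, the result is equivariantly diffeomorphic to $M$. Each inserted part and its two adjacent collars form a neck $T\times[-3,3]$, with $s=|t|-2$.

Apply Lemma \ref{lem:affine} to this neck, its stabilizer, and the metrics $\nu_\pm$ from the two sides. This gives (1). It also makes the parallel tensors $a_\pm$ of \eqref{eq:collar}, and the fields $V$, constant on the collars.

Finally, choose a smooth convex function $u\ge0$ with $u(t)=0$ for $t\le0$ and $u(t)=e^{t-2}$ for $t\ge2$. One exists because the tangent line to $e^{t-2}$ at $t=2$ reaches zero at $t=1>0$. The formula $\eta=dt^2+u(t)^2a_++u(-t)^2a_-$ agrees with \eqref{eq:collar} on the collars, and extends $\eta$ smoothly and invariantly over the necks.
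\end{proof}

\section{Perturbing the degenerate metric}\label{sec:adapted}

Fix the data of Proposition \ref{prop:eta}. We call a symmetric 2-tensor $\sigma$ on $M$ \emph{adapted} if
\begin{itemize}
\item[(A1)] on the region $|t|\le2$ of each neck, $\sigma$ is the constant form given by a positive definite quadratic form on $\R^2$;
\item[(A2)] on each Seifert piece, $\mathcal L_V\sigma=0$ and the 1-form $\sigma(V,\cdot)$ is closed.
\end{itemize}
A sum of adapted tensors is adapted. By parts (1) and (3) of Proposition \ref{prop:eta}, so is the pullback of an adapted tensor by an element of $G$.

\subsection{From adapted tensors to nonpositive curvature}

\begin{prop}[Perturbation]\label{prop:perturb}
If $\sigma$ is adapted, then $\eta+\eps\sigma$ is a nonpositively curved Riemannian metric for all sufficiently small $\eps>0$.
\end{prop}

\begin{proof}
The tensor is smooth on $M$, so it suffices to check the claim on each of the finitely many pieces and regions $|t|\le2$. On each half of the latter it holds for all $\eps>0$, by (A1), Proposition \ref{prop:eta}(4) and Lemma \ref{lem:warp}. On a hyperbolic piece it holds for small $\eps$, because negatively curved metrics on a compact manifold form a $C^2$-open set.

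On a Seifert piece $\pi:P\to F$, put $\beta=\sigma(V,\cdot)$ and $c=\beta(V)$. The form $\beta$ is closed and $V$-invariant, so $dc=\mathcal L_V\beta-\iota_Vd\beta=0$. The constant $c$ is positive, by (A1) at a point of $\partial P$. The tensor $\sigma-\beta^2/c$ is $V$-invariant and has $V$ in its kernel, so it equals $\pi^*\rho$ for a symmetric 2-tensor $\rho$ on $F$. Thus
\[
\eta+\eps\sigma=\pi^*(\eta_F+\eps\rho)+\frac{\eps}{c}\,\beta^2 .
\]
For small $\eps$, the tensor $\eta_F+\eps\rho$ is a negatively curved metric on the compact surface $F$. Locally $\beta=dz$, and $(\pi,z)$ is a local diffeomorphism to $F\times\R$ since $dz(V)\neq0$. So $\eta+\eps\sigma$ is locally the Riemannian product of a negatively curved surface and a line.
\end{proof}

\subsection{From nonpositive curvature to adapted tensors}

Suppose that $M$ carries a nonpositively curved metric, unrelated to $G$ or $\eta$. For $\gamma\in\pi_1M$, let $\ell(\gamma)$ be its translation length on the universal cover $\widetilde M$. This depends only on the conjugacy class of $\gamma$. We need two classical facts.
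\begin{itemize}
\item (Flat torus theorem \cite[Thm.\ II.7.1]{BH}) A subgroup $\Z^2<\pi_1M$ acts as a lattice of translations on some flat plane $E\subset\widetilde M$, with each element $\gamma$ translating by the distance $\ell(\gamma)$.
\item (Splitting \cite[Thm.\ II.6.8]{BH}) For $1\ne f\in\pi_1M$, the union of the axes of $f$ is a metric product $Y\times\R$, and the axes are the lines $\{y\}\times\R$. An element commuting with $f$ acts on it as the product of an isometry of $Y$ and a translation of $\R$.
\end{itemize}

\begin{prop}[Existence]\label{prop:exist}
If $M$ admits a nonpositively curved metric, then it admits an adapted tensor.
\end{prop}

\begin{proof}
The fundamental group $\Z^2$ of a neck injects into $\pi_1M$. By the flat torus theorem, the function $\ell^2$ on this group extends to a positive definite quadratic form $q$ on $\R^2$. This defines a constant form $q$ on every neck.

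Let $P$ be a Seifert piece, and let $f\in\pi_1P$ be the class of an orbit of $V$. On each collar of $P$, the field $V$ is the constant vector $f\in\Z^2$. We claim that there is a closed $V$-invariant 1-form $\theta$ on $P$ with
\begin{equation}\label{eq:theta}
\theta(V)=\ell(f)\ \text{ on }P,\qquad q(V,\cdot)=\ell(f)\,\theta\ \text{ on the collars of }P.
\end{equation}

Since $f$ is central in $\pi_1P$, this group acts on the union $Y\times\R$ of the axes of $f$. The translations of $\R$ give a homomorphism $\tau:\pi_1P\to\R$, and we orient $\R$ so that $\tau(f)=\ell(f)$. The group $\Z^2<\pi_1P$ of a collar contains $f$, so its flat plane $E$ is a union of axes of $f$. The projection $Y\times\R\to\R$ therefore restricts on $E$ to orthogonal projection onto such an axis. Hence
\[
\tau(\gamma)=q(f,\gamma)/\ell(f)\qquad\text{for }\gamma\in\Z^2 .
\]
Choose a closed 1-form $\theta$ on $P$ with periods $\tau$. On each collar it has the same periods as the closed form $q(V,\cdot)/\ell(f)$. After adding an exact form on $P$, we may assume that the two agree on every collar. Now average $\theta$ over the circle action. This changes neither its periods nor its values on the collars, where the circle acts by translations. The function $\theta(V)$ is now constant on each fiber, so it equals $\tau(f)=\ell(f)$. This proves the claim.

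Set $\theta=0$ outside the Seifert pieces. Let $\chi$ be a smooth function on $M$ that is supported in the interiors of the necks, depends only on $t$ there, and equals $1$ on a neighborhood of the regions $|t|\le2$. Define
\[
\sigma=\chi\,q+(1-\chi)\,\theta^2 .
\]
This tensor is smooth, since $1-\chi$ vanishes near the boundaries of the pieces, and it satisfies (A1). On a Seifert piece, $\chi$, $\chi q$ and $\theta$ are $V$-invariant, and \eqref{eq:theta} gives
\[
\sigma(V,\cdot)=\chi\,\ell(f)\,\theta+(1-\chi)\,\ell(f)\,\theta=\ell(f)\,\theta .
\]
This form is closed, so (A2) holds.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a finite cover $\widehat M\to M$ corresponding to a characteristic subgroup of $\pi_1M$. It is nonpositively curved, every element of $G$ lifts to it, and the lifts form a finite group $\widehat G$ containing the deck group. A $\widehat G$-invariant metric on $\widehat M$ descends to a $G$-invariant metric on $M$. So we may replace $(M,G)$ by $(\widehat M,\widehat G)$. Since $\pi_1M$ is finitely generated, every finite cover of $M$ is covered by such an $\widehat M$.

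In particular we may assume that $M$ is orientable. It is irreducible because $\widetilde M\cong\R^3$. The geometric case was recalled in Section \ref{sec:previous}. Otherwise $M$ is Haken, by geometrization \cite{Pe1,Pe2}. A non-geometric closed Haken manifold has an orientable finite cover whose Seifert pieces are all products of $S^1$ with orientable surfaces of negative Euler characteristic \cite[Lem.\ 2.1]{KL98}. So we may assume that $M$ is untwisted.

Take $\eta$ from Proposition \ref{prop:eta} and an adapted tensor $\sigma$ from Proposition \ref{prop:exist}. The tensor $\sum_{g\in G}g^*\sigma$ is adapted and $G$-invariant. By Proposition \ref{prop:perturb}, for small $\eps>0$ the $G$-invariant tensor $\eta+\eps\sum_{g\in G}g^*\sigma$ is a nonpositively curved metric.
\end{proof}

\end{document}
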